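\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcounter{claim}
\renewcommand{\theclaim}{\Alph{claim}}
\newenvironment{claim}{\refstepcounter{claim}\par\medskip\noindent{\it Claim~\theclaim.~}}{\par\smallskip}
\newenvironment{subproof}{\par\noindent{\sl Proof of Claim~\theclaim.~}}{$\,\triangleleft$\par\medskip}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\jj}{\mathrm{j}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\prob}[1]{\mathsf{P}[#1]}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
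\DeclareMathOperator{\Sk}{Sk}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator*{\avg}{avg}

\title{Recognizing a Random Graph\\ by Counting Walks from One or Two Vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A vertex $v$ of a graph $G$ is \emph{$R$-decisive} if the numbers of closed walks at $v$ determine the rooted graph $G_v$ among connected graphs of the same order. It is \emph{$W$-decisive} if the numbers of all walks from $v$ do so. Fuhlbr\"uck, K\"obler, Verbitsky, and Zhukovskii derived from two open conjectures that all vertices of almost every graph have both properties. We prove the statement on closed walks unconditionally, with failure probability $\exp(-\Omega(n^{1/12}))$. In particular, almost every graph is determined by its spectrum together with the spectrum of any one vertex-deleted subgraph. For arbitrary walks we prove, also unconditionally, that the counts from any two vertices determine almost every graph. Whether one vertex suffices here remains open, but one of the two conjectures is no longer needed for it.
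\end{abstract}

\section{Introduction}\label{s:intro}

For a vertex $v$ of a graph $G$, let $w_G^k(v)$ be the number of walks of length $k$ that start at $v$, and let $r_G^k(v)$ be the number of those that also end at $v$. Collecting all lengths gives two vertex invariants
$$
W_G(v)=(w_G^k(v))_{k\ge0}\quad\text{and}\quad R_G(v)=(r_G^k(v))_{k\ge0}.
$$
Fuhlbr\"uck, K\"obler, Verbitsky, and Zhukovskii \cite{FKVZ} studied when one such sequence is enough to recover $G_v$, the graph $G$ rooted at $v$. We adopt their terminology.

\begin{definition}
Let $G$ be connected, and let $H_u$ range over connected rooted graphs of the same order. For $I\in\{W,R\}$, a vertex $v$ of $G$ is \emph{$I$-decisive} if $I_G(v)=I_H(u)$ forces $G_v\cong H_u$. It is \emph{decisive} if this holds for both invariants. It is \emph{ambivalent} if $W_G(v)=W_H(u)$ and $R_G(v)=R_H(u)$ for some $H_u$ with $H\not\cong G$.
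\end{definition}

We are interested in the random graph $G(n,1/2)$. Three lines of work bear on this case.

\smallskip
\textit{Walk counts at a vertex.}
It is proved in \cite{FKVZ} that ambivalent vertices occur in almost all trees. The same paper shows that all vertices of $G$ are decisive when $G$ is determined by its spectrum and has an irreducible characteristic polynomial. That almost all graphs satisfy these two hypotheses is the content of Conjectures A and B in \cite{FKVZ}. The unconditional result of \cite{FKVZ} on $G(n,1/2)$ says that closed walk counts separate its vertices from one another. It makes no comparison with other graphs.

\smallskip
\textit{The walk matrix.}
O'Rourke and Touri \cite{OT} proved that the matrix $(w_G^k(v))_{v,\,k<n}$ is non-singular for almost all $G$. It follows that the sequences $W_G(v)$ of all $n$ vertices together determine almost every graph; see Liu and Siemons \cite{LS}.

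\smallskip
\textit{Spectral characterization.}
Conjecture A is the conjecture of Haemers (see \cite{vDH}). It is open, although exponentially many graphs are known to be determined by their spectrum \cite{KK}. An analog of Conjecture B for symmetric $\pm1$ matrices is known under the extended Riemann hypothesis \cite{FJSS}. The work closest to ours is the recent theorem of Xiang \cite{Xiang}: with probability $1-o(1)$, the graph $G(n,1/2)$ is determined by its spectrum together with the spectrum of its complement. Xiang rules out rational orthogonal similarities that fix the all-ones vector. Similarities with small denominators had been ruled out in \cite{WZ,Zhao}. These theorems do not cover the counts at a vertex. For $R$, the similarity fixes a coordinate vector instead, and all $n$ roots must be treated at once. For $W$, the similarity need not be orthogonal.

\smallskip
Our results fall into two groups.

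\smallskip
\textit{\textbf{Closed walks from one vertex.}}
For the invariant $R$, both conjectures can be dropped.
\begin{itemize}
\item With probability $1-\exp(-\Omega(n^{1/12}))$, every vertex of $G(n,1/2)$ is $R$-decisive.
\end{itemize}
Thus almost all graphs have no ambivalent vertex, in contrast to trees. This is proved in Section~\ref{s:closed}.

\smallskip
\textit{\textbf{Arbitrary walks from two vertices.}}
In Section \ref{s:two} we reduce the number of sequences $W_G(v)$ needed from $n$ to~2.
\begin{itemize}
\item Almost every graph $G$ is determined by $W_G(v)$ and $W_G(w)$, for any two distinct vertices $v,w$.
\item Almost every graph has at most as many non-decisive vertices as it has cospectral mates. Hence Conjecture A alone makes all vertices of almost every graph decisive.
\end{itemize}
We do not prove unconditionally that one vertex suffices for $W$. Section \ref{s:open} explains the obstacle.

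\smallskip
Several ingredients come from earlier work. The passage to rational orthogonal matrices is due to Wang and Xu \cite{WX}. Quotients by walk lattices are studied as $\bZ[x]$-modules in \cite{LVW,Xiang}. Section \ref{ss:large} adapts Xiang's way of handling large primes: list them using a discriminant, test the resulting eigenvectors against an independent random vector, and shrink eigenspaces by deleting a vertex (for the last step see also \cite{TV}). Section \ref{ss:moderate} uses the character method of Wood \cite{Wood} and Nguyen and Wood \cite{NW}, and our anti-concentration arguments descend from \cite{Halasz,KKS}. The main new points are Lemma \ref{lem:tame}, which treats all abelian groups, and hence all moduli, in one union bound, and the analysis of non-orthogonal similarities in Section~\ref{s:two}.

\section{Decisiveness for closed walks}\label{s:closed}

From now on $n$ is large, $G=G(n,1/2)$ has vertex set $[n]$, and $A$ is its adjacency matrix. ``With high probability'' means with probability $1-o(1)$.

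\begin{theorem}\label{thm:R}
With probability $1-\exp(-\Omega(n^{1/12}))$, the following holds for every vertex $v$ of $G$. If $u$ is a vertex of an $n$-vertex graph $H$ and $r_G^k(v)=r_H^k(u)$ for all $k<2n$, then $G_v\cong H_u$.
\end{theorem}

Write $P_G$ for the characteristic polynomial of $G$. By Cramer's rule, $\sum_k r_G^k(v)z^{-k-1}=P_{G-v}(z)/P_G(z)$. This gives a spectral form of the theorem.

\begin{corollary}
With probability $1-\exp(-\Omega(n^{1/12}))$, for every $v$ the spectra of $G$ and $G-v$ together determine $G_v$ up to isomorphism.
\end{corollary}

The proof attaches to $H_u$ a finite quotient of $\bZ^n$ on which $A$ acts. Sections \ref{ss:quot}--\ref{ss:large} provide the tools for showing that this quotient is trivial.

\subsection{Quotients and characters}\label{ss:quot}

Let $e_v$ be the $v$-th coordinate vector and $\jj$ the all-ones vector. Let $K(A,x)$ be the matrix with columns $x,Ax,\dots,A^{n-1}x$. We call $x$ \emph{cyclic} for $A$ if $K(A,x)$ is non-singular. This happens exactly when no real eigenvector is orthogonal to $x$, and it implies that the spectrum of $A$ is simple. For $\theta\in\bR/\bZ$, we write $\|\theta\|$ for the distance from $\theta$ to $0$ and put $\omega(\theta)=e^{2\pi i\theta}$. Two parameters are fixed throughout:
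$$
T=n^{4/5}\quad\text{and}\quad Z=\exp(n^{1/12}).
$$

Let $F=(F_1,\dots,F_n)$ generate an abelian group $M$, possibly infinite. We also view $F$ as a surjection $\bZ^n\to M$. We call $F$ an \emph{$A$-quotient} if its kernel is $A$-invariant. Equivalently, some endomorphism $\varphi$ of $M$ satisfies
$$
\sum_iA_{ij}F_i=\varphi F_j\quad\text{for all }j,
$$
which we abbreviate to $FA=\varphi F$. Then $M$ is a $\bZ[x]$-module with $x$ acting as $\varphi$, and each quotient module of $M$ gives another $A$-quotient.

The characters $\chi:M\to\bR/\bZ$ form a compact group, and we integrate over it with respect to the Haar probability measure. For $S\subseteq[n]$, let
$$
\cE_S(\chi)=\sum_{i\in S}\|\chi(F_i)\|^2\quad\text{and}\quad N(S)=\int e^{-\cE_S(\chi)}\,d\chi .
$$
Note that $\sqrt{\cE_S}$ is subadditive. We call $F$ \emph{spread} if $\cE_{[n]}(\chi)\ge T$ for all $\chi\ne0$. In that case $M$ does not map onto $\bZ$, so it is finite.

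Let $\rho(S)=\max_g\prob{\sum_{i\in S}\xi_iF_i=g}$, where the $\xi_i$ are independent uniform bits, and let $\rho(F)=\rho([n])$. Enlarging $S$ cannot increase $\rho(S)$. Fourier inversion and the inequality $|\cos\pi\theta|\le e^{-4\|\theta\|^2}$ give
\begin{equation}\label{eq:rho}
\rho(S)\le\int\prod_{i\in S}|\cos\pi\chi(F_i)|\,d\chi\le\int e^{-4\cE_S(\chi)}\,d\chi\le N(S).
\end{equation}
Fix $F$, $\varphi$, and $S$, and expose all edges except those between $S$ and its complement. The equations of $FA=\varphi F$ with $j\notin S$ then involve disjoint sets of bits. Hence
\begin{equation}\label{eq:columns}
\prob{FA=\varphi F}\le\rho(S)^{n-|S|}.
\end{equation}

Let $\nu_S$ be the probability measure on characters with density $e^{-\cE_S}/N(S)$. The function $|g|_S=(\int\|\chi(g)\|^2d\nu_S)^{1/2}$ is symmetric and subadditive on $M$. The ball $\cB_t(S)=\{g:|g|_S\le t\}$ depends only on $M$ and $(F_i)_{i\in S}$. Put $\delta=1/100$.

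\begin{lemma}\label{lem:ball}\hfill
\begin{enumerate}[1.]
\item $|\cB_{4\delta}(S)|\le1.07/N(S)$.
\item If $S_0\subseteq I\subseteq[n]$, then there is a set $S$ with $S_0\subseteq S\subseteq I$ and $|S\setminus S_0|\le2\delta^{-2}\log(1/\rho(F))$ such that $F_j\in\cB_\delta(S)$ for all $j\in I\setminus S$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. The Fourier coefficients of $\nu_S$ satisfy
\begin{equation}\label{eq:nuhat}
\hat\nu_S(g)=\int\cos2\pi\chi(g)\,d\nu_S\ge1-20|g|_S^2,
\end{equation}
which is at least $0.968$ on $\cB_{4\delta}(S)$. The density of $\nu_S$ is at most $1/N(S)$, so $\sum_g\hat\nu_S(g)^2\le1/N(S)$ by Parseval's identity.

2. For $j\notin S$ we have $N(S\cup\{j\})/N(S)=\int e^{-\|\chi(F_j)\|^2}d\nu_S\le1-|F_j|_S^2/2$. Starting from $S_0$, keep adding indices $j\in I\setminus S$ with $F_j\notin\cB_\delta(S)$. Each step multiplies $N(S)$ by at most $e^{-\delta^2/2}$, while $\rho(F)\le N(S)\le1$ throughout.
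\end{proof}

\subsection{Concentrated quotients are spread}

Call $A$ \emph{tame} if every $A$-quotient $F$ with $\rho(F)\ge1/Z$ is spread. For a tame $A$, all $A$-quotients with $|M|\le Z$ are spread. Moreover, a spread $F$ has $\rho(F)\le1/|M|+e^{-4T}$ by \eqref{eq:rho}. Since $e^{-4T}\le1/(2Z)$, every $A$-quotient of a tame $A$ satisfies
\begin{equation}\label{eq:tame}
\rho(F)\le\max\{1/Z,\ 2/|M|\}.
\end{equation}

\begin{lemma}\label{lem:tame}
The matrix $A$ is tame with probability $1-e^{-\Omega(n)}$.
\end{lemma}

\begin{proof}
Call an $A$-quotient $F$ \emph{bad} if $\rho(F)\ge1/Z$ and $\cE_{[n]}(\chi_0)<T$ for some $\chi_0\ne0$. We first reduce to few groups.

\begin{claim}\label{cl:family}
There is a family, independent of $A$, of $\exp(O(\log^2Z\log^2n))$ triples $(M,\varphi,\Gamma)$, with $\Gamma\subseteq M$ and $|\Gamma|\le Z^2$, that has the following property. If $A$ has a bad quotient, then it has a bad quotient $F\in\Gamma^n$ with $FA=\varphi F$ for one of these triples.
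\end{claim}

\begin{subproof}
Let $F$ be bad. Choose a maximal $D\subseteq[n]$ such that the subset sums of $(F_i)_{i\in D}$ are pairwise distinct. As $\rho(D)=2^{-|D|}$, we have $d=|D|\le\log_2Z$. Define $\kappa:\bZ^D\to M$ by $\kappa(e_i)=F_i$. By maximality, $F_j=\kappa(c_j)$ for some $c_j\in\{0,\pm1\}^D$. Let $\Phi$ be the $d\times d$ matrix with columns $\sum_jA_{ji}c_j$, $i\in D$. Its entries are bounded by $n$, and $\kappa\Phi=\varphi\kappa$.

Let $L_0$ be generated by the vectors of $\ker\kappa$ with entries bounded by $n^2$. Let $L\subseteq\ker\kappa$ be the smallest $\Phi$-invariant subgroup containing $L_0$. Replace $M$ by $\bZ^D/L$, $F_j$ by $c_j+L$, and $\varphi$ by the map induced by $\Phi$. The vectors $\sum_iA_{ij}c_i-\Phi c_j$ lie in $L_0$, so $FA=\varphi F$ still holds. Differences of subset sums of the $c_j$ have entries bounded by $n$, so $\rho(F)$ is unchanged. The character $\chi_0$ pulls back along $\kappa$. Hence the new $F$ is bad. Let $\Gamma$ be the image of $\{0,\pm1\}^D$.

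The triple is determined by $\Phi$ and $L_0$. A maximal independent set of the given generators of $L_0$ spans a sublattice of index at most $n^{3d}$. Each further generator that is needed at least halves the index. So $O(d\log n)$ generators suffice, and there are $\exp(O(d^2\log^2n))$ triples.
\end{subproof}

\begin{claim}\label{cl:container}
For every bad $F$ there are sets $S\subseteq S'$ with $|S'|=O(T\log Z)$ such that $F_j\in\cB_\delta(S)$ for all $j\notin S'$ and $|\cB_\delta(S)|\,\rho(S')\le3/4$.
\end{claim}

\begin{subproof}
Let $s=2\delta^{-2}\log Z$ and $J=\{i:\|\chi_0(F_i)\|^2>1/(2s)\}$, so that $|J|\le2sT$. Take $S$ from Lemma \ref{lem:ball} with $S_0=\emptyset$ and $I=[n]\setminus J$, and put $S'=S\cup J$. Then $|S|\le s$ and $\cE_S(\chi_0)\le1/2$. We omit $S$ from the notation for balls.

Suppose first that $2\delta<|g|_S\le3\delta$ for some $g$. Then $\cB_\delta$ and $g+\cB_\delta$ are disjoint subsets of $\cB_{4\delta}$, and so $|\cB_\delta|\,\rho(S')\le|\cB_\delta|\,N(S)\le1.07/2$.

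Otherwise $\cB_{2\delta}+\cB_\delta\subseteq\cB_{2\delta}$. The subgroup $M_0$ generated by $\cB_\delta$ then lies in $\cB_{2\delta}$, and $|M_0|\le1.07/N(S)$. Let $M_0^\perp$ be the group of characters vanishing on $M_0$. Averaging \eqref{eq:nuhat} over $M_0$ gives $\nu_S(M_0^\perp)\ge0.992$. If $M_0=M$, this means $\nu_S(\{0\})\ge0.992$. But $\nu_S(\{\chi_0\})\ge e^{-1/2}\nu_S(\{0\})$, so this is impossible. Hence $F_i\notin M_0$ for some $i$, and necessarily $i\in S'$.

The average of $\cos^2\pi\chi(F_i)$ over $M_0^\perp$ is $1/2$, and $M_0^\perp$ has measure $1/|M_0|$. Splitting the first integral in \eqref{eq:rho} between $M_0^\perp$ and its complement, we get
$$
\rho(S')\le\frac{1}{\sqrt2\,|M_0|}+0.008\,N(S)\le\frac{3}{4|M_0|}\le\frac{3}{4|\cB_\delta|}.
$$
\end{subproof}

There are $\exp(O(T\log^2Z))=e^{o(n)}$ ways to choose a triple, the sets $S$ and $S'$, and the elements $F_i\in\Gamma$ for $i\in S'$. Fix a choice with $|\cB_\delta(S)|\rho(S')\le3/4$. It has at most $|\cB_\delta(S)|^{n-|S'|}$ completions $F$ as in Claim \ref{cl:container}. By \eqref{eq:columns}, one of them satisfies $FA=\varphi F$ with probability at most $(3/4)^{n-|S'|}$. The union bound finishes the proof.
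\end{proof}

\subsection{Quotients of moderate size}\label{ss:moderate}

Let $M$ be finite. Among the bilinear forms $\psi:M\times M\to\bR/\bZ$, let $\Sk M$ consist of those with $\psi(g,h)=-\psi(h,g)$ for all $g,h$, and let $\Alt M$ consist of those with $\psi(g,g)=0$ for all $g$. Write $M=\bigoplus_a\bZ/m_a$, and let $M[2]$ be the $2$-torsion subgroup. The number of all bilinear forms is $\prod_{a,b}\gcd(m_a,m_b)=|\End M|$, and $|\Alt M|=\prod_{a<b}\gcd(m_a,m_b)$. Thus
\begin{equation}\label{eq:forms}
|\End M|=|M|\,|\Alt M|^2\quad\text{and}\quad|\Sk M|=|M[2]|\,|\Alt M|.
\end{equation}
If $|M|\le Z$, these numbers are at most $Z^{\log_2Z}=e^{o(n)}$.

We need two more elementary facts. First, if $b$ is bilinear and $q(g)=b(g,g)$ is not identically zero, then
\begin{equation}\label{eq:gauss}
\Big|\avg_{g\in M}\omega(q(g))\Big|\le2^{-1/2}.
\end{equation}
Indeed, the square of the left-hand side is $|M|^{-1}\sum_{h\in M_0}\omega(q(h))$, where $M_0$ is the radical of the form $b(g,h)+b(h,g)$. Either $|M_0|\le|M|/2$, or $M_0=M$ and $q$ is a non-zero character.

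Second, summing over isomorphism types of abelian groups,
\begin{equation}\label{eq:sigma}
\sigma(m):=\sum_{|M|=m}\frac{|\End M|}{|\Aut M|}=m^{o(1)}.
\end{equation}
To see this, note that $\sigma$ is multiplicative. There are $e^{O(\sqrt k)}$ groups of order $p^k$. Each has at most $\sqrt{2k}$ non-isomorphic cyclic summands, and each of these contributes a factor of at most $\prod_{j\ge1}(1-p^{-j})^{-1}<4$ to the ratio. So $\sigma(p^k)=e^{O(\sqrt k)}$ uniformly in $p$, which implies \eqref{eq:sigma}.

\begin{lemma}\label{lem:fourier}
If $|M|\le Z$, $F$ is spread, and $\varphi\in\End M$, then
$$
\prob{FA=\varphi F}\le|M|^{-n}\Big(1+\sum_{\psi\in\Sk M}\omega\Big(\sum_j\psi(F_j,\varphi F_j)\Big)\Big).
$$
\end{lemma}

Note that the sum over $\psi$ equals $0$ or $|\Sk M|$ for every $F\in M^n$.

\begin{proof}
For a tuple $C=(C_1,\dots,C_n)$ of characters, put $\theta_{ij}=C_i(F_j)+C_j(F_i)$. Then
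\begin{equation}\label{eq:expand}
\prob{FA=\varphi F}=|M|^{-n}\sum_C\omega\Big(-\sum_jC_j(\varphi F_j)\Big)\prod_{i<j}\frac{1+\omega(\theta_{ij})}2 .
\end{equation}
Let $\tau=n^{1/5}$. Call $i$ \emph{heavy} if $\sum_{j\ne i}\|\theta_{ij}\|^2>\tau$, and \emph{light} otherwise. A term with $k$ heavy indices has modulus at most $e^{-2k\tau}$.

Short relations pass from $F$ to $C$. More precisely, let $z\in\bZ^n$ be supported on light indices, with $\sum|z_i|\le n^{0.29}$ and $\sum z_iF_i=0$. The character $\chi=\sum z_iC_i$ satisfies $\chi(F_j)=\sum_iz_i\theta_{ij}$. Hence $\cE_{[n]}(\chi)\le n^{0.58}(\tau+1)<T$, and so $\chi=0$.

Fix a set of $k\ge1$ heavy indices. Choose a maximal set $D$ of light indices for which the subset sums of $(F_i)_{i\in D}$ are distinct. Then $|D|\le\log_2Z$, and every light $F_j$ is a $\{0,\pm1\}$-combination of $(F_i)_{i\in D}$. So $C$ is determined by its entries on $D$ and on the heavy indices. The terms with a heavy index therefore add up in modulus to at most $Z^{\log_2Z}\sum_{k\ge1}(nZ)^ke^{-2k\tau}\le1$.

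Suppose now that all indices are light. Consider the random walk on $M$ that stays put with probability $1/2$ and otherwise adds a random $\pm F_i$. The non-trivial Fourier coefficients of one step are $1-\frac1n\sum_i\sin^2\pi\chi(F_i)\le1-4T/n$. After $k_0=\lceil(n/T)\log Z\rceil$ steps they are at most $Z^{-4}$. Hence every $g\in M$ equals $\sum z_iF_i$ with $\sum|z_i|\le k_0$. Since $3k_0\le n^{0.29}$, the rule $g\mapsto\sum z_iC_i$ is a well-defined homomorphism. In other words, $C_i=\psi(F_i,\cdot)$ for a unique bilinear $\psi$.

The character $\psi(F_i,\cdot)+\psi(\cdot,F_i)$ has $\cE_{[n]}\le\tau+1<T$, so it vanishes. Thus $\psi\in\Sk M$. Conversely, each $\psi\in\Sk M$ gives a tuple $C$ with all $\theta_{ij}=0$. Substituting these tuples into \eqref{eq:expand} and replacing $\psi$ by $-\psi$ gives the bound.
\end{proof}

Call $F$ \emph{isotropic} if $\sum_jb(F_j,F_j)=0$ for every bilinear form $b$ on $M$. This property passes to quotients of $M$.

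\begin{lemma}\label{lem:moderate}
Fix $v\in[n]$ and $1\le Y\le\sqrt Z$. The probability that there is a spread isotropic $A$-quotient with $F_v=0$ and $Y<|M|\le Y^2$ is $O(Y^{-1/2})$.
\end{lemma}

\begin{proof}
Fix $M$. By \eqref{eq:forms}, the functions $q(g)=b(g,g)$ form a group of order $|M||\Alt M|$. Averaging $\omega(\sum_jq(F_j))$ over this group and using \eqref{eq:gauss}, we see that the number of isotropic tuples with $F_v=0$ is at most
$$
|M|^{n-1}\Big(\frac1{|M||\Alt M|}+2^{-(n-1)/2}\Big)\le\frac{2|M|^{n-2}}{|\Alt M|}.
$$
By Lemma \ref{lem:fourier}, each pair $(F,\varphi)$ with $F$ spread satisfies $FA=\varphi F$ with probability at most $2|\Sk M||M|^{-n}$. One quotient of the required kind yields $|\Aut M|$ such pairs. So the probability for this $M$ is at most
$$
4\,\frac{|\End M|}{|\Aut M|}\cdot\frac{|M[2]|}{|M|^2}.
$$
Let $m_2$ be the largest power of $2$ dividing $m$. The total probability is at most $4Y^{-1/2}\sum_m\sigma(m)m_2m^{-3/2}$, and this series converges by \eqref{eq:sigma}.
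\end{proof}

\subsection{Large composition factors}\label{ss:large}

\begin{lemma}\label{lem:large}
Let $1\le Y\le Z^{1/3}$. The following hold with probability $1-O(n^9/Y)$.
\begin{enumerate}[1.]
\item All coordinate vectors are cyclic for every principal submatrix of $A$ of order at least $n-2$.
\item Let $F$ be a finite $A$-quotient with $F_v=0$ for some $v$. If $F$ is isotropic, or if $F_w=0$ for some $w\ne v$, then all composition factors of the module $M$ have at most $Y$ elements.
\end{enumerate}
\end{lemma}

\begin{proof}
For a principal submatrix $A'$, let $A'-u$ be the result of deleting the vertex $u$. For a vertex $u$ outside $A'$, let $a_u$ be its neighborhood vector on the vertices of $A'$. Two observations hold over any field.
\begin{itemize}
\item An eigenvector $y$ of $A'$ with $y_u=0$ restricts to an eigenvector of $A'-u$ orthogonal to $a_u$.
\item If some $\lambda$-eigenvector $z$ of $A'$ has $z_u\ne0$, then all $\lambda$-eigenvectors of $A'-u$ arise in this way.
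\end{itemize}
For the second one, extend a $\lambda$-eigenvector $y$ of $A'-u$ by zero. Then $(A'-\lambda)y=(a_u^\top y)e_u$, and multiplying by $z^\top$ gives $a_u^\top y=0$.

Call a pair $(p,\lambda)$ \emph{large} if $p$ is prime, $\lambda\in\overline{\bF}_p$, and $|\bF_p(\lambda)|>Y$. To each $A'$ of order at least $n-4$ we attach a list of eigenvectors that depends only on $A'$.
\begin{enumerate}[(a)]
\item For each real eigenvalue, list one eigenvector.
\item If $A'$ has simple spectrum, take each large $(p,\lambda)$ for which $\lambda$ is a multiple root of the characteristic polynomial modulo $p$. List one $\lambda$-eigenvector. If the eigenspace is a plane on which $y^\top y$ is not identically zero, also list a vector from each of its at most two lines with $y^\top y=0$.
\item For each cyclic $e_w$ and each large $(p,\lambda)$, list one $\lambda$-eigenvector with $y_w=0$, if there is one.
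\end{enumerate}
The primes in (b) divide the discriminant, and those in (c) divide $\det K(A',e_w)$. These are non-zero integers bounded by $(2n)^{n^2}$, so each has at most $n^3$ prime divisors. The list thus has $O(n^5)$ members.

For a listed $y$, the map $z\mapsto y^\top z$ on integer vectors is an $A'$-quotient. Its image is a non-zero $\bZ[\lambda]$-submodule of the field, so it has more than $Y$ elements. If $A'$ is tame, \eqref{eq:tame} shows that $y^\top a_u=0$ with conditional probability at most $2/Y$, since $a_u$ is independent of $A'$. There are $O(n^4)$ pairs $(A',u)$. By Lemma \ref{lem:tame}, with probability $1-O(n^9/Y)$ no listed vector of any $A'$ is orthogonal to any $a_u$. We assume this and derive both parts.

1. Suppose that $A'$ has order at least $n-2$ and has a real $\lambda$-eigenvector $y$ with $y_v=0$. Let $E$ be the $\lambda$-eigenspace of $A'-v$. If $\dim E=1$, then a multiple of $y$ is listed, and it is orthogonal to $a_v$. Otherwise choose $u$ in the support of some vector of $E$. The $\lambda$-eigenspace of $A'-v-u$ is non-zero and orthogonal to $a_u$, and it contains a listed vector. Both cases are excluded.

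2. A finite $\bZ[x]$-module is the direct sum of its primary components, so each composition factor is a quotient. We may therefore suppose that $M=\bF_p(\lambda)$, with $(p,\lambda)$ large and $x$ acting as $\lambda$. Then $y=(F_1,\dots,F_n)^\top$ is a $\lambda$-eigenvector of $A$ modulo $p$ with $y_v=0$. Let $E$ be the $\lambda$-eigenspace of $A-v$. By Part 1, rules (b) and (c) apply to $A-v$ and to each $A-v-u$.

Assume that $F_w=0$, and let $E_0=\{z\in E:z_w=0\}$. If $\dim E_0=1$, then a multiple of $y$ is listed in (c). Otherwise choose $u$ in the support of a vector of $E_0$. Then $A-v-u$ has a $\lambda$-eigenvector vanishing at $w$, and the listed one is orthogonal to $a_u$. Both cases are again excluded.

Assume finally that $F$ is isotropic. The forms $b(g,h)=\mathrm{Tr}(cgh)/p$, $c\in M$, show that $y^\top y=0$. For a symmetric matrix, an eigenvector $z$ with $z^\top z=0$ forces a multiple root: if $z$ spans the eigenspace, then it lies in the image of the matrix minus $\lambda$. Hence, if $\dim E=1$, or if $E$ is a plane on which $z^\top z$ is not identically zero, a multiple of $y$ is listed in (b). In the remaining cases choose $u$ in the support of a vector of $E$. The $\lambda$-eigenspace of $A-v-u$ has dimension at least $2$ or is spanned by a vector with $z^\top z=0$. So it contains a vector listed in (b), and this vector is orthogonal to $a_u$. This is the final contradiction.
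\end{proof}

\subsection{Proof of Theorem \ref{thm:R}}

\begin{lemma}\label{lem:rigid}
With probability $1-\exp(-\Omega(n^{1/12}))$, the following holds. If $Q$ is a rational orthogonal matrix, $Q^\top AQ$ is an integer matrix, and some column of $Q$ is a coordinate vector $e_v$, then $Q$ is a signed permutation matrix.
\end{lemma}

\begin{proof}
Set $Y=Z^{1/3}$. Assume that $A$ is tame, that the conclusion of Lemma \ref{lem:large} holds, and that the event of Lemma \ref{lem:moderate} occurs for no $v$.

The lattice $L=Q\bZ^n$ is $A$-invariant, equals its dual, and contains $e_v$. So the projection $F$ onto $M=\bZ^n/(\bZ^n\cap L)$ is a finite $A$-quotient with $F_v=0$. The dual of $\bZ^n\cap L$ is $\bZ^n+L$. Hence the characters of $M$ are exactly the maps $z\mapsto l^\top z\bmod1$ with $l\in L$.

We check that $F$ is isotropic. Write $M=\bigoplus_a\bZ/m_a$, and let $l_a\in L$ represent the character $g\mapsto g_a/m_a$. The $a$-th coordinate of $F_j$ is then $m_a(l_a)_j$ modulo $m_a$. All bilinear forms are integer combinations of the forms $g_ah_b/\gcd(m_a,m_b)$. For such a form, the sum in the definition of isotropy is $\mathrm{lcm}(m_a,m_b)\,l_a^\top l_b$, which is an integer.

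By Lemma \ref{lem:large}, all composition factors of $M$ have order at most $Y$. If $|M|>Y$, a composition series gives a quotient module of order in $(Y,Y^2]$. It is spread because $A$ is tame, and this was excluded. So $|M|\le Y$, and $F$ itself is spread.

Each column of $Q$ is a unit vector of $L$. It defines a character with $\cE_{[n]}\le1<T$, which must be zero. Thus $Q$ is an integer orthogonal matrix.
\end{proof}

We now prove the theorem. Assume the conclusion of Lemma \ref{lem:rigid}, and assume that all $e_v$ are cyclic, as provided by Lemma \ref{lem:large} with $Y=Z^{1/3}$. Let $B$ be the adjacency matrix of $H$, and put $K_1=K(A,e_v)$ and $K_2=K(B,e_u)$. Equality of the closed walk counts for $k<2n$ means that
$$
K_1^\top K_1=K_2^\top K_2\quad\text{and}\quad K_1^\top AK_1=K_2^\top BK_2 .
$$
Hence $K_2$ is non-singular, and $Q=K_1K_2^{-1}$ is a rational orthogonal matrix with $Q^\top AQ=B$ and $Qe_u=e_v$. By Lemma \ref{lem:rigid}, $Q$ is a signed permutation matrix. Since $A$ and $B$ are non-negative, the underlying permutation is an isomorphism from $H_u$ to $G_v$. \qed

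\section{Counting walks from two vertices}\label{s:two}

\begin{theorem}\label{thm:W}
With high probability, the following holds for all distinct vertices $v,w$ of $G$. If $H$ is an $n$-vertex graph with vertices $v',w'$ such that $W_G(v)=W_H(v')$ and $W_G(w)=W_H(w')$, then some isomorphism from $G$ to $H$ takes $v$ to $v'$ and $w$ to $w'$.
\end{theorem}

A \emph{cospectral mate} of $G$ is an isomorphism class of graphs, other than that of $G$, with the same spectrum as $G$.

\begin{corollary}\label{cor:mates}
With high probability, the number of non-decisive vertices of $G$ is at most the number of its cospectral mates. In particular, if almost all graphs are determined by their spectrum, then all vertices of almost every graph are decisive.
\end{corollary}

The proof uses three published results.
\begin{description}
\item[Fact 1] (O'Rourke and Touri \cite{OT}). With high probability, $\jj$ is cyclic for $A$.
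\item[Fact 2] (Nguyen, Tao, and Vu \cite[Section 3.2]{NTV}). There is a constant $\gamma$ such that, with high probability, all coordinates of all unit eigenvectors of $A$ have absolute value at least $n^{-\gamma}$.
\item[Fact 3] (Erd\H{o}s, Knowles, Yau, and Yin \cite[Theorem 2.16]{EKYY}). For fixed $\varepsilon,c>0$, with probability $1-O(n^{-c})$ all coordinates of all unit eigenvectors of $A$ have absolute value at most $n^{-1/2+\varepsilon}$.
\end{description}
The hypothesis of the theorem yields a rational matrix $X$ with $AX=XB$, where $B$ is the adjacency matrix of $H$. We bound the denominators of $X$ in Section \ref{ss:index} and its singular values using Section \ref{ss:coord}. This leaves so few candidates for $X$ that a union bound makes $XX^\top$ a scalar matrix plus a matrix of small rank. Section \ref{ss:rational} then removes the part of small rank.

\subsection{The lattice generated by two vertices}\label{ss:index}

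Let $\Lambda_{v,w}$ be the lattice generated by all vectors $A^ke_v$ and $A^ke_w$.

\begin{lemma}\label{lem:index}
With high probability, $[\bZ^n:\Lambda_{v,w}]\le\exp(2\log^4n)$ for all $v\ne w$.
\end{lemma}

\begin{proof}
Set $Y=\exp(\log^2n)$. Call a finite abelian group \emph{homogeneous} if each of its Sylow subgroups has the form $(\bZ/k)^r$.

\begin{claim}\label{cl:homog}
With high probability, no $A$-quotient onto a homogeneous group of order in $(Y,Y^2]$ has two zero entries.
\end{claim}

\begin{subproof}
We may restrict attention to spread quotients, by Lemma \ref{lem:tame}. Fix $v$, $w$, and $M$. Sum the bound of Lemma \ref{lem:fourier}, which is always non-negative, over all $\varphi$ and all $F\in M^n$ with $F_v=F_w=0$. By \eqref{eq:gauss}, the probability for this $M$ is at most
\begin{equation}\label{eq:twozeros}
\frac{|\End M|}{|\Aut M|}\cdot\frac{2+\beta(M)}{|M|^2},
\end{equation}
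where $\beta(M)\,|\End M|$ is the number of pairs $(\psi,\varphi)\in\Sk M\times\End M$ with $\psi(g,\varphi g)=0$ for all $g$.

The function $\beta$ is multiplicative over Sylow subgroups, so let $M=(\bZ/k)^r$. View $\psi$ and $\varphi$ as matrices over $\bZ/k$. The condition says that $\psi\varphi$ is alternating. Let $I\subseteq M$ be the column space of $\psi$. For a uniformly random $\varphi$, the product $\psi\varphi$ is uniform among the $|I|^r$ matrices with columns in $I$. In a basis of $M$ adapted to $I$, one sees that $|\Sk I|$ of these matrices are skew-symmetric and $|\Alt I|$ are alternating. At most $|I|^r/|\Aut I|$ subgroups of $M$ are isomorphic to $I$. Summing over isomorphism types of subgroups and using \eqref{eq:forms}, we get
$$
\beta(M)\le\sum_I\frac{|\Sk I|\,|\Alt I|}{|\Aut I|}\le\sum_I\frac{|\End I|}{|\Aut I|}.
$$
Thus every homogeneous $M$ of order $m$ has $\beta(M)\le\sum_{d\mid m}\sigma(d)=m^{o(1)}$. The sum of \eqref{eq:twozeros} over all $M$ is at most $\sum_{m>Y}m^{-2+o(1)}=o(n^{-2})$.
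\end{subproof}

Assume the conclusions of Claim \ref{cl:homog} and Lemma \ref{lem:large}. Then $M=\bZ^n/\Lambda_{v,w}$ is finite, and its composition factors have order at most $Y$.

Every homogeneous quotient module $M'$ of $M$ has order at most $Y$. Suppose not. If $|M'/pM'|>Y$ for some prime $p$, descend along a composition series of $M'/pM'$. Otherwise, repeatedly divide the exponent of some Sylow $p$-subgroup by $p$; each such step divides the order by $|M'/pM'|\le Y$. Either way we reach a homogeneous quotient module of order in $(Y,Y^2]$, contrary to Claim \ref{cl:homog}.

Write the Sylow $p$-subgroup of $M$ as $\bigoplus_i\bZ/p^{k_i}$ with $k_1\ge k_2\ge\dots$. Factor out the elements killed by $p^{k_{i+1}}$, and then the multiples of $p^{k_i-k_{i+1}}$. This gives a quotient module isomorphic as a group to $(\bZ/p^{k_i-k_{i+1}})^i$. Let $M_i$ be the direct sum of these modules over all $p$. It is homogeneous, so $|M_i|\le Y$, and $M_i$ is trivial for $i>\log_2Y$. Therefore $|M|=\prod_i|M_i|\le Y^{\log_2Y}\le\exp(2\log^4n)$.
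\end{proof}

\subsection{Rational invariant subspaces}\label{ss:rational}

The next proof compares a walk with a slower one, as in \cite{KKS}. It uses reduction modulo $2$ to gain a factor exponential in the dimension, a device also found in \cite{GMT}.

\begin{lemma}\label{lem:rational}
Let $h=\exp(\log^5n)$. With high probability, no $A$-invariant subspace of $\bQ^n$ of dimension $r$, where $1\le r\le n^{0.97}$, is spanned by integer vectors with entries bounded by $h$.
\end{lemma}

\begin{proof}
Modulo $2$, the matrix $A$ is a uniformly random alternating matrix. Fix a non-zero $y\in\bF_2^n$, and condition on linearly independent values of $y,Ay,\dots,A^{t-1}y$. Then $A^ty$ is uniform on an affine subspace of dimension $n-t$, so it lies in their span with probability at most $2^{2t-n}$. At most $2^{0.47n}$ vectors have weight at most $n/10$. So we may assume that every non-zero vector in an invariant subspace of $\bF_2^n$ of dimension at most $n/10$ has weight greater than $n/10$.

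Suppose that a subspace as in the statement exists. Its integer points form a lattice, which has a basis with entries bounded by $rh$. Let $F$ be the $r\times n$ matrix whose rows are these basis vectors. The lattice is saturated, so the columns $F_j$ generate $M=\bZ^r$. Thus $F$ is an $A$-quotient, say $FA=\varphi F$. Counting the possible subset sums gives $\rho(F)\ge h^{-2r}$.

Put $T_0=3r\log h$. The rows of $F$ modulo $2$ span an $r$-dimensional invariant subspace. Select each coordinate independently with probability $200T_0/n$. By Chernoff's bound, we obtain a set $S_0$ of size $O(T_0)$ on which all $2^r-1$ non-zero vectors of this subspace have weight at least $4T_0$. Equivalently, $\cE_{S_0}(\zeta)\ge T_0$ for every character $\zeta$ of order $2$. By Lemma \ref{lem:ball}, there is $S\supseteq S_0$ with $|S|=O(r\log h)$ such that $F_j\in\cB_\delta(S)$ for all $j\notin S$.

Fix $\chi$, and let $\zeta$ run over the $2^r$ characters with $2\zeta=0$. By subadditivity of $\sqrt{\cE_S}$, we always have $4\cE_S(\chi+\zeta)\ge\cE_S(2\chi)$, and at most one $\zeta$ satisfies $4\cE_S(\chi+\zeta)<T_0$. Hence
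$$
\sum_\zeta e^{-4\cE_S(\chi+\zeta)}\le e^{-\cE_S(2\chi)}+2^re^{-T_0}.
$$
Translation and doubling preserve the Haar measure on the torus. Integrating and using \eqref{eq:rho}, we get
$$
\rho(S)\le2^{-r}N(S)+h^{-3r}\le1.1\cdot2^{-r}N(S),
$$
since $N(S)\ge\rho(F)\ge h^{-2r}$. By Lemma \ref{lem:ball}, $|\cB_\delta(S)|\,\rho(S)\le1.2\cdot2^{-r}\le(3/5)^r$.

There are $\exp(O(r^2\log^2h))$ choices for $S$ and for the columns of $F$ and $FA$ indexed by $S$. These data determine $\cB_\delta(S)$ and $\rho(S)$. They also determine $\varphi$, because the columns $F_i$ with $i\in S$ have rank $r$. By \eqref{eq:columns}, the probability for a given $r$ is at most $\exp(O(r^2\log^2h))\,(3/5)^{r(n-|S|)}\le e^{-rn/3}$. It remains to sum over $r$.
\end{proof}

\subsection{Small coordinates of eigenvectors}\label{ss:coord}

Let $\lambda_1\le\dots\le\lambda_n$ be the eigenvalues of $A$, with orthonormal eigenvectors $x_1,\dots,x_n$.

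\begin{lemma}\label{lem:coord}
With high probability, for every vertex $v$ at most $n^{0.96}$ indices $i$ satisfy $x_i(v)^2<n^{-3/2}$.
\end{lemma}

\begin{proof}
Set $\eta=n^{-1/20}$, $\varepsilon=1/1000$, and $g=\eta/(2\sqrt n)$. We assume Part 1 of Lemma \ref{lem:large}, and the conclusion of Fact 3 for all principal submatrices of order at least $n-2$.

\begin{claim}\label{cl:small}
With high probability, for every principal submatrix $A'$ of order $n-1$ or $n-2$ and every vertex $u$ outside it, at most $\eta n^{1+\varepsilon}$ vectors $y$ of the orthonormal eigenbasis of $A'$ satisfy $|y^\top a_u|\le\eta$.
\end{claim}

\begin{subproof}
Condition on $A'$, and fix $s=4/\varepsilon$ of the basis vectors, say $y_1,\dots,y_s$. If $\theta\in[-1/\eta,1/\eta]^s$, then $z=\sum\theta_ky_k$ has entries bounded by $1/2$. Hence $|\mathsf{E}\,\omega(z^\top a_u)|=\prod_j|\cos\pi z_j|\le e^{-4|\theta|^2}$. Esseen's inequality bounds the probability that $|y_k^\top a_u|\le\eta$ for all $k\le s$ by $O(\eta^s)$ times the integral of this function over the cube. That probability is therefore $O(\eta^s)$. Markov's inequality for the number of such $s$-sets shows that the claim fails for a given $(A',u)$ with probability $O(n^{-\varepsilon s})=O(n^{-4})$.
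\end{subproof}

Fix $v$. Let $\mu_1<\dots<\mu_{n-1}$ be the eigenvalues of $A-v$, with unit eigenvectors $y_k$. Put $c_k=y_k^\top a_v$, and note that $\sum c_k^2\le n$. The proof of the next claim follows the interlacing argument of \cite{NTV}.

\begin{claim}\label{cl:gaps}
Only $O(\eta n^{1+3\varepsilon})$ indices $k$ satisfy $\mu_{k+1}-\mu_k\le g$.
\end{claim}

\begin{subproof}
Take such a $k$ and a vertex $u\ne v$. The $k$-th eigenvalue $\mu'$ of $A-v-u$ lies in $[\mu_k,\mu_{k+1}]$. Let $y'$ be its unit eigenvector. Multiplying the eigenvalue equation of $y_k$ by $y'$ gives $|y_k(u)|\,|a_u^\top y'|\le|\mu'-\mu_k|\le g$. The vertices $u$ with $|a_u^\top y'|>\eta$ thus contribute at most $1/4$ to $\sum_uy_k(u)^2=1$. By Fact 3, there are $\Omega(n^{1-2\varepsilon})$ other vertices. By Claim \ref{cl:small}, each $u$ is one of these other vertices for at most $\eta n^{1+\varepsilon}$ values of $k$. Double counting completes the proof.
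\end{subproof}

Write $m_i=x_i(v)^2$, which is positive. The Schur complement formula reads $\sum_im_i/(z-\lambda_i)=\big(z-\sum_kc_k^2/(z-\mu_k)\big)^{-1}$. It shows that the two spectra interlace strictly and that
\begin{equation}\label{eq:secular}
\lambda_i=\sum_k\frac{c_k^2}{\lambda_i-\mu_k},\qquad\frac1{m_i}=1+\sum_k\frac{c_k^2}{(\lambda_i-\mu_k)^2}.
\end{equation}
Call $k$ \emph{isolated} if $|\mu_k-\mu_l|>g$ for all $l\ne k$. Put $s_k=\sum_{l\ne k}c_l^2/|\mu_k-\mu_l|$. Call $k$ \emph{regular} if it is isolated and
$$
|c_k|>\eta,\qquad|\mu_k|\le\sqrt n/\eta,\qquad s_k\le1/(\eta g).
$$
We have $\sum\mu_k^2\le n^2$, and the sum of $s_k$ over isolated $k$ is $O(n\log n/g)$. Together with Claims \ref{cl:small} and \ref{cl:gaps}, this shows that only $O(\eta n^{1+3\varepsilon})$ indices are not regular.

If $k$ is regular and $|\lambda_i-\mu_k|\le g/2$, the first identity in \eqref{eq:secular} gives $c_k^2/|\lambda_i-\mu_k|\le|\lambda_i|+2s_k\le3/(\eta g)$. So every $\lambda_i$ is at distance at least $d=\eta^3g/3$ from every regular $\mu_k$.

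Let $I$ be the set of those $i$ for which $i-1$ and $i$ are both regular. By interlacing, the numbers $\lambda_i$ with $i\in I$ are at distance at least $d$ from all $\mu_k$ and from each other. The second identity in \eqref{eq:secular} now gives $\sum_{i\in I}1/m_i=O(n/d^2)=O(n^{2.4})$. So only $O(n^{0.9})$ indices in $I$ have $m_i<n^{-3/2}$, and only $O(n^{0.953})$ indices lie outside $I$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:W}}

Let $\mathcal X$ be the set of real $n\times n$ matrices $X$ with the following two properties, neither of which refers to $A$.
\begin{enumerate}[(i)]
\item $X^\top\Lambda\subseteq\bZ^n$ for some lattice $\Lambda\subseteq\bZ^n$ of index at most $\exp(2\log^4n)$.
\item $X=X_1+X_2$, where $X_1$ has rank at most $n^{0.96}$ and operator norm at most $n^\gamma$, and the squares of the entries of $X_2$ sum to at most $n^{3/2}$.
\end{enumerate}

\begin{claim}\label{cl:few}
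With high probability, whenever $X\in\mathcal X$ and $XX^\top$ commutes with $A$, the matrix $XX^\top$ has an eigenvalue of multiplicity at least $n-n^{0.97}$.
\end{claim}

\begin{subproof}
We first count $\mathcal X$. By the Hermite normal form, there are $\exp(O(n\log^4n))$ choices for $\Lambda$. The class of $X$ modulo integer matrices is determined by $\Lambda$ and a homomorphism $\bZ^n/\Lambda\to(\bR/\bZ)^n$. So there are $\exp(O(n\log^4n))$ such classes.

The matrix $X_1$ is a product of an $n\times k$ and a $k\times n$ matrix, with $k\le n^{0.96}$ and entries bounded by $n^\gamma$. Rounding these entries to multiples of $n^{-\gamma-3}$ gives a net of size $\exp(O(n^{1.96}\log n))$ that approximates $X_1$ to within $1$ in the Frobenius norm. Two members of $\mathcal X$ with the same class and the same net point differ by an integer matrix of squared Frobenius norm $O(n^{3/2})$. There are $\exp(O(n^{3/2}\log n))$ such matrices. Thus $|\mathcal X|\le\exp(O(n^{1.96}\log n))$.

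Now fix a symmetric matrix whose eigenvalue multiplicities $n_1,n_2,\dots$ are all at most $n-r$. The symmetric matrices commuting with it form a space of dimension $\sum_an_a(n_a+1)/2\le n(n-r+1)/2$. A space of dimension $d$ contains at most $2^d$ zero-one matrices. So $A$ lies in it with probability at most $2^{n-nr/2}$. Take $r=n^{0.97}$ and sum over $\mathcal X$.
\end{subproof}

Assume the conclusions of Facts 1 and 2, Claim \ref{cl:few}, and Lemmas \ref{lem:rigid}, \ref{lem:index}, \ref{lem:rational}, and \ref{lem:coord}. Assume also that all $e_v$ are cyclic. Let $B$ be the adjacency matrix of $H$. The equality $W_G(v)=W_H(v')$ implies that
$$
K(A,e_v)^\top A^t\,K(A,\jj)=K(B,e_{v'})^\top B^t\,K(B,\jj)\quad\text{for }t=0,1.
$$
From $t=0$ we see that all four matrices $K(\cdot,\cdot)$ are non-singular, and that $X=K(A,\jj)K(B,\jj)^{-1}$ satisfies $K(A,e_v)^\top X=K(B,e_{v'})^\top$. Together with the case $t=1$, this gives
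\begin{equation}\label{eq:X}
AX=XB,\qquad X\jj=\jj,\qquad X^\top e_v=e_{v'}.
\end{equation}
The equality $W_G(w)=W_H(w')$ gives $e_w^\top K(A,\jj)=e_{w'}^\top K(B,\jj)$, that is, $X^\top e_w=e_{w'}$. Since $X^\top A^k=B^kX^\top$, the matrix $X^\top$ maps $\Lambda_{v,w}$ into $\bZ^n$. So (i) holds by Lemma \ref{lem:index}.

Let $U=XX^\top$. The product $AU=XBX^\top$ is symmetric, so $U$ commutes with $A$. The spectrum of $A$ is simple, and hence $U=\sum_if_ix_ix_i^\top$ with $f_i>0$. By \eqref{eq:X},
\begin{equation}\label{eq:Uvv}
\sum_if_i\,x_i(v)^2=U_{vv}=|X^\top e_v|^2=1.
\end{equation}
Fact 2 now gives $f_i\le n^{2\gamma}$ for all $i$. Let $\Pi$ be the orthogonal projection onto the span of those $x_i$ for which $x_i(v)^2<n^{-3/2}$. By Lemma \ref{lem:coord} and \eqref{eq:Uvv}, the matrices $X_1=\Pi X$ and $X_2=X-\Pi X$ satisfy (ii). Thus $X\in\mathcal X$, and by Claim \ref{cl:few} the matrix $U$ has an eigenvalue $c$ of multiplicity at least $n-n^{0.97}$.

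Let $\ell=[\bZ^n:\Lambda_{v,w}]$. Then $\ell X$ and $\ell^2U$ are integer matrices. The eigenvalue $\ell^2c$ of $\ell^2U$ has multiplicity greater than $n/2$, so it equals all its algebraic conjugates and is an integer. The columns of $\ell^2(U-cI)$ are therefore integer vectors with entries bounded by $2\ell^2n^{2\gamma}\le h$. They span an $A$-invariant subspace of dimension at most $n^{0.97}$. By Lemma \ref{lem:rational} this subspace is zero. So $U=cI$, and $c=1$ by \eqref{eq:Uvv}.

We have shown that $X$ is a rational orthogonal matrix with $X^\top AX=B$ and $Xe_{v'}=e_v$. By Lemma \ref{lem:rigid} it is a signed permutation matrix. As $X\jj=\jj$, it is a permutation matrix, and it gives the required isomorphism. \qed

\subsection{Proof of Corollary \ref{cor:mates}}

With high probability $G$ is connected, and by Theorem \ref{thm:R} all its vertices are $R$-decisive. So a non-decisive vertex $v$ comes with a rooted graph $H_{v'}\not\cong G_v$ such that $W_H(v')=W_G(v)$. The derivation of \eqref{eq:X} used only this equality, so $H$ is cospectral with $G$. By Fact 1, distinct vertices of $G$ have distinct sequences $W_G$. It follows that $H\not\cong G$. By Theorem \ref{thm:W}, two different vertices cannot lead to the same cospectral mate. \qed

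\section{One vertex for arbitrary walks?}\label{s:open}

It remains open whether, without Conjecture A, all vertices of almost every graph are $W$-decisive. The second vertex $w$ enters the proof of Theorem \ref{thm:W} only through property (i), the bound on the denominators of $X$. With one vertex, $X^\top$ is known to be integral only on the lattice generated by the vectors $A^ke_v$. Its index is $|\det K(A,e_v)|$, for which we have no bound of the kind given by Lemma \ref{lem:index}. Our argument does show that, with high probability, any counterexample $H_{v'}$ is a cospectral mate of $G$ whose matrix $X$ violates (i).

\end{document}
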